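# A Data-Driven Approach to Structural Instability with Optimal Error Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Growing tissues and thin-walled structures change shape through instabilities, and libraries of simulations are increasingly used to forecast these changes. Here we give a method for this task with proved accuracy. For an analytic structural model whose equilibria form a compact set of dimension $d$, a kernel method learns the bifurcation diagram from $N$ random, unlabeled snapshots with error $\exp(-cN^{1/d})$. The bifurcations may be arbitrarily degenerate, and the governing equations are not used. The snapshots need to cover only an arbitrarily small part of each branch, so pre-buckling data yield the post-buckling and unstable states on the same branch. No method improves the exponent $1/d$, even if it chooses its simulations adaptively. We derive error bounds for forecasts from early shapes, and design loads that are conservative and exponentially tight. The results are theoretical, and no computations are reported.

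## Introduction

The folding of the cerebral cortex and the buckling of an aircraft skin both take a smooth surface to a patterned one as a parameter increases. Prognosis and design require knowing when this will happen and which shapes can follow. The difficulty is that shape is neither a smooth nor a single-valued function of the parameters. Equilibria coexist, merge and disappear.

Zhao and Xu [1] addressed the problem with digital libraries of finite element simulations. They trained PointNet and recurrent networks to recognize morphologies and forecast them from early observations, and classified bifurcations by dynamical eigenvalues [2]. Their libraries contain the post-buckling states to be predicted, and their forecasts carry no error bound. Later work transfers such libraries to realistic brains [3] and generates several coexisting solutions [4,5]. Jore and Liu [6] prove that set-valued solution maps can be represented by recurrent models. Chen and Inubushi [7] reconstruct untrained branches of normal forms, with bounds on readout errors and conjugacy residuals.

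Fast convergence is well understood when the solution is a single-valued holomorphic function of the parameters [8], including under extrapolation [9,10]. Gutleb et al. [11] obtain exponential convergence for intersecting surfaces when their number is fixed and all of them are supplied at each sample. Drazin and Tourigny [12] continue a branch around its singularities from its power series. From random points, $C^k$ manifolds of positive reach can be estimated at the algebraic rate $(\log N/N)^{k/d}$ [13], and sets with singularities can be recovered when they are algebraic [14,15]. To our knowledge, no exponential rate was known for learning a general analytic bifurcation diagram from random snapshots, with or without extrapolation.

In this work, we prove such a rate and show that it is optimal. The estimator is assembled from known parts: support estimation by kernels and Christoffel functions [16,17], and the novelty test of sparse Gaussian processes [18]. The new ingredients are error bounds that hold through singular points, and a refitting scheme that carries the estimate along a branch without further simulation.

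## Results

### Digital libraries

A *record* $x$ is a vector in a real Hilbert space $H$. It lists the load or growth time, the specimen parameters and the displacement field. To represent history, it may also list the states at finitely many earlier steps. The admissible records form the bifurcation diagram

$$Z=\{x\in U\cap D:\ F(x)=0\}.$$

Here $F$ is an unknown real analytic map from an open set $U\subset H$ to a Hilbert space. The known polyhedron $D$ is given by finitely many non-strict continuous affine inequalities, such as parameter ranges. We assume throughout:

**(H)** $Z$ is compact and nonempty, and at each point of $Z$ the derivative of $F$ has finite-dimensional kernel and closed range.

For a finite element model, only the condition on $Z$ needs checking. No nondegeneracy is assumed.

A point of $Z$ is *regular* if $Z$ is an analytic manifold near it. A *branch* is the closure of a connected component of the regular points. There are finitely many branches, and they cover $Z$ (Methods). A simple fold is a regular point, so the stable and unstable states that meet there lie on one branch.

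Let $d\ge1$ be the largest dimension of a branch. If there are $p$ parameters, including the load, and finitely many equilibria for each parameter value, then $d\le p$ for any mesh.

Fix $A\geq1$ and an integer resolution $\ell$. For stored records $x_1,\dots,x_n$, set

$$k(x,y)=e^{-A\ell\|x-y\|^2},\qquad v(x)=1-\mathbf k(x)^{\mathsf T}(K+e^{-\ell}I)^{-1}\mathbf k(x), \tag{1}$$

where $K_{ij}=k(x_i,x_j)$ and $\mathbf k(x)_i=k(x,x_i)$. For an empty library, $v=1$. A *round* at resolution $\ell$ starts from an empty library and stores a candidate $x$ only if its current value satisfies $v(x)>e^{-\ell/2}$. Its output is

$$S=\{x\in D:\ v(x)\le e^{-\ell/4}\}. \tag{2}$$

Fix also a factor $0<\gamma<1$. The method runs $J$ rounds, with outputs $S_1,\dots,S_J$.

- Round 1 has resolution $\ell_1$ and passes once over the $N$ snapshots.
- Round $j+1$ has resolution $\ell_{j+1}=\lfloor\gamma\ell_j\rfloor$. It stores points of $S_j$, in any order, until none passes the storage test.

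### Recognition of equilibria

The first result is deterministic. It says that the library stays small and that everything it accepts is close to a true equilibrium.

**Theorem 1.** *There are constants $A_0$, $C$ and $\alpha\in(0,1]$, depending only on the model, with the following property. Let $A\ge A_0$ and $\gamma\le\alpha/32$, and let $\ell_J$ exceed a threshold depending only on the model and $A$. Suppose every snapshot is within $e^{-2\ell_1}$ of $Z$. Then for each $j\le J$:*

1. *round $j$ stores at most $CA^{d/2}\ell_j^{\,d}$ records;*
2. *every point of $S_j$ is within $Ce^{-\alpha\ell_j/8}$ of $Z$.*

*Moreover, $S_1\subset S_2\subset\dots\subset S_J$.*

### Pattern development

Now let each snapshot be a draw from a probability law $\nu$ on $Z$, plus a solver error of norm at most $e^{-2\ell_1}$. Each draw is independent of the earlier draws and errors. The law is unknown and may reflect any preference of the solver among coexisting states.

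We say that $\nu$ *visits* a branch if its restriction to the regular component of that branch is not singular with respect to volume. A positive density on any small open piece suffices.

**Theorem 2.** *In the setting of Theorem 1, there are $J_0$, $B$ and $c>0$, depending only on the model, $A$ and $\nu$, such that the following holds. If $J\ge J_0$ and $N\ge B\ell_1^{\,d}$, then with probability at least $1-e^{-cN}$ the set $S_J$ contains every visited branch in its entirety. If $\nu$ has an almost everywhere positive density on every branch, one can take $J_0=1$.*

Write $Z^\varepsilon$ for the closed $\varepsilon$-neighborhood of $Z$. Suppose all branches are visited, fix $J\ge J_0$, and take $\ell_1=\lfloor(N/B)^{1/d}\rfloor$. For large $N$, Theorems 1 and 2 give

$$Z\subset S_J\subset Z^\varepsilon,\qquad \varepsilon=C'\exp(-c'N^{1/d}), \tag{3}$$

with probability at least $1-e^{-cN}$. Thus $O(\log^d(1/\varepsilon))$ simulations suffice for Hausdorff accuracy $\varepsilon$. If the solver has a fixed small tolerance $\tau$, capping $\ell_1$ at $\frac12\log(1/\tau)$ adds a term $O(\tau^{c''})$ to $\varepsilon$, for some $c''>0$.

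As an example, consider a reduced buckling energy $\Pi(t,z)-\iota\cdot z$. Here $\Pi$ is analytic, $t$ is the load, $z$ is a vector of modal amplitudes and $\iota$ is a vector of imperfections. Over a box in $(t,z)$, the diagram is the graph $\iota=\nabla_z\Pi$, which is a single branch. Snapshots drawn from a density on any open set of pre-buckling states therefore give all of it. This includes the slice $\iota=0$, which is the diagram of the perfect structure, however many modes interact there.

The exponent in (3) cannot be improved, even for a single fold. For $\mu\in[0,1]^p$ and $u\in\mathbb R$, let

$$F_g(\mu,u)=(u-g(\mu))^2-\mu_1. \tag{4}$$

Its diagram $Z_g$ is one branch of dimension $d=p$.

**Theorem 3.** *There are a constant $C_p$ and a probability law on functions $g$ analytic near $[0,1]^p$ with the following property. Take any method that chooses $N$ parameter values, adaptively and possibly at random, receives all equilibria at those values exactly, and outputs a set $\widehat Z_N$. For almost every $g$, almost surely,*

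$$\operatorname{dist}_{\rm H}(\widehat Z_N,Z_g)\ge\exp(-C_pN^{1/p})\quad\text{for all large }N.$$

### Prognosis from early shapes

For a new specimen, only part of the record $x\in Z$ is known. Let this part be $Lx$, where $L$ is a bounded linear map into a finite-dimensional space. For instance, $Lx$ may list surface coordinates at early times together with the target time.

The records compatible with this information form the set $W(x)=\{x'\in Z:Lx'=Lx\}$, which no forecast based on the model and $Lx$ alone can safely reduce. Given a measurement $y$ with $|y-Lx|\le\delta$, we forecast

$$\widehat W=\{x'\in S_J:\ |Lx'-y|\le\delta\}.$$

**Theorem 4.** *There are constants $C,\beta>0$ and a closed set $\Sigma\subset Z$, of zero volume in every branch, that depend only on the model and $L$ and have the following property. If $Z\subset S_J\subset Z^\varepsilon$ and $\varepsilon+\delta\le1$, then $W(x)\subset\widehat W$, and for $x\notin\Sigma$,*

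$$\sup_{x'\in\widehat W}\operatorname{dist}(x',W(x))\le\frac{C(\varepsilon+\delta)^\beta}{\min\{1,\operatorname{dist}(x,\Sigma)\}}.$$

If the early shapes determine the future, the forecast converges to that future. Otherwise it converges to the full set of alternatives.

### Instability-tolerant design

Let a second polyhedron $D'$ describe the unacceptable states, such as those with a deflection above a limit. If the record of a discrete model includes the determinant of the tangent stiffness, the critical states are also cut out by a polyhedron, namely a hyperplane.

**Corollary 5.** *Suppose $Z\subset S_J\subset Z^\varepsilon$ with $\varepsilon\le1$. If $Z\cap D'$ is empty, so is $S_J\cap D'$ for small $\varepsilon$. Otherwise there are $C,\beta>0$, depending only on the model and $D'$, such that*

$$\operatorname{dist}_{\rm H}(S_J\cap D',Z\cap D')\le C\varepsilon^\beta.$$

*In particular, the least load $t_*$ on $Z\cap D'$ and the infimum $\hat t$ of the load on $S_J\cap D'$ satisfy $t_*-C\varepsilon^\beta\le\hat t\le t_*$.*

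The learned limit therefore errs on the safe side, by an exponentially small amount. No snapshot needs to lie at a critical state.

## Discussion

### Scope of the model

The neo-Hookean energy and tangential growth law of [1] are analytic after discretization, as long as no element degenerates. Penalty contact with an analytic gap $\chi$ also fits, if the gap and the force $f$ are recorded. Indeed, $f=\max(0,-k_c\chi)$ is equivalent to

$$f\ge0,\qquad f+k_c\chi\ge0,\qquad f(f+k_c\chi)=0.$$

Different contact states then generally lie on different branches. Continuum equations $u+\mathcal C(\mu,u)=0$ satisfy (H) when $\mathcal C$ is analytic and compact and the solution set is nonempty and bounded. Von Kármán plates have this form [19].

We have not verified (H) for the full contact and plasticity algorithms of [1], and we do not treat continuum creases.

### The type of a bifurcation

The eigenvalue test used in [1] has the same signature, $+1$, at folds, transcritical points and pitchforks. The learned diagram separates these cases. Apply Corollary 5 to slices at fixed parameter values on either side of the event. When the slices are finite, their learned versions consist, for small $\varepsilon$, of one small cluster per equilibrium. The local count changes between 0 and 2 at a fold and between 1 and 3 at a pitchfork. It stays at 2 across a transcritical point.

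### Unvisited branches and costs

Some visiting condition is necessary. The models $u(u^2-t)=0$ and $u(u^2+t)=0$ give identical data on $u=0$ but have different buckled states. If a branch is missed, Theorems 1 and 2 and the distance bound in Theorem 4 still hold, but $\hat t$ need not be conservative.

The constants depend on the model and are not computed here, and the bounds do not cover statistical noise of fixed size in the library. Each extra round multiplies the exponent by $\gamma$, so distant extrapolation needs very accurate data. A loss of this kind is familiar in analytic continuation [20]. Round 1 uses only linear algebra, whereas later rounds require nonconvex searches for which we claim no running time. We make no claim about performance against trained networks at practical library sizes.

## Conclusion

For analytic structures, instability does not slow the order of convergence of data-driven prediction. Random, unlabeled snapshots from a small part of each branch determine the whole bifurcation diagram at the optimal rate $\exp(-cN^{1/d})$. Forecasts from early shapes and design loads inherit error bounds from the learned diagram.

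## Methods

### Geometry of the diagram

We use the following facts about bounded subanalytic sets and functions in finite dimensions [21,22].

- **Structure.** The class is preserved by Boolean operations, projections and closures, and hence by suprema and upper limits. The regular points of a set are dense and form finitely many subanalytic components, each with a lower-dimensional frontier. A subanalytic subset of such a component with empty interior has lower-dimensional closure. A function of $s>0$ that tends to $0$ at $0$ is $O(s^\beta)$ for some $\beta>0$.
- **Uniformization.** A compact subanalytic set is the image of a compact analytic manifold of the same dimension under an analytic map.
- **Łojasiewicz inequality.** If $g$ is continuous and subanalytic on a compact set and has a zero, then $\operatorname{dist}(z,g^{-1}(0))\le C|g(z)|^\alpha$ for some $C>0$ and $\alpha\in(0,1]$.

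**Lemma 6.** *There is a finite-dimensional subspace $H_0$, which may be required to contain any given finite set, whose orthogonal projection $Q$ has the following properties.*

*(a) $Q$ maps $Z$ bi-Lipschitzly onto a compact semianalytic set $Z'$, and its inverse extends locally to an analytic map.*

*(b) There are $\rho,C>0$ and $\alpha\in(0,1]$ such that every $x_0\in D$ within $\rho$ of $Z$ admits a real function $h(x)=\langle\omega,x\rangle+h_0(Qx)$ satisfying*

$$h=0\ \text{ on }Z\cap B(x_0,\rho),\qquad \operatorname{dist}(x_0,Z)\le C|h(x_0)|^\alpha.$$

*Here $\|\omega\|\le1$, and $h_0$ is holomorphic and bounded by $C$ on the complex ball of radius $\rho$ about $Qx_0$.*

*Proof.* At each $a\in Z$, the operator $F'(a)$ is bounded below on the orthogonal complement of its kernel. This persists nearby on the same subspace. By compactness, a finite sum $H_0$ of such kernels makes $F'(a)$ bounded below on $H_0^\perp$ for all $a\in Z$.

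It follows that $Q$ separates distinct points of $Z$ that are closer than some fixed distance. The remaining pairs form a compact set, so finitely many further vectors separate them. Add these vectors and the normals of $D$ to $H_0$. Enlarging $H_0$ preserves both properties, and $Q$ is now a homeomorphism from $Z$ to $Z'$.

Fix $a\in Z$, and let $P_a$ be the orthogonal projection onto the closed subspace $F'(a)H_0^\perp$. By the analytic implicit function theorem, the equation $P_aF(z+w)=0$, with $z\in H_0$ and $w\in H_0^\perp$, is equivalent near $a$ to $w=\psi(z)$. Put

$$G(z)=F(z+\psi(z)),\qquad R(x)=\big((I-Q)x-\psi(Qx),\ G(Qx)\big).$$

Near $a$, the set $Z$ is $D\cap\{R=0\}$. Near $Qa$, the set $Z'$ is $D\cap\{\|G\|^2=0\}$, and the inverse of $Q$ is $z\mapsto z+\psi(z)$. With compactness, this proves (a).

The Łojasiewicz inequality for $\|G\|$ on the intersection of $D$ with a small closed ball in $H_0$ gives $\operatorname{dist}(z,Z')\le C\|G(z)\|^\alpha$. Since $\psi$ is Lipschitz, $\operatorname{dist}(x,Z)\le C\|R(x)\|^\alpha$ for $x\in D$ near $a$. A finite cover of $Z$ makes the constants uniform, including the bounds on the holomorphic extensions of $\psi$ and $G$. For (b), let $h$ be the inner product of $R$ with a unit vector parallel to $R(x_0)$, or any unit vector if $R(x_0)=0$. ∎

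By (a), the structure facts transfer to $Z$. Let $\Gamma$ be a branch of dimension $q$ with regular component $\Gamma^\circ$. A *patch* is a map $\pi:[0,1]^q\to\Gamma$ that is analytic near the cube and is a local diffeomorphism into $\Gamma^\circ$ at almost every point. Preimages of null sets under a patch are null. Closed coordinate charts of $\Gamma^\circ$ are patches.

Finitely many patches cover $\Gamma$. To see this, uniformize $Q\Gamma$ and discard the components on which the rank is everywhere less than $q$. Their images are null, so the remaining images are dense in $Q\Gamma$. Being compact, they cover it. On the remaining components the rank is $q$ almost everywhere, and the preimage of the frontier is null. Cover these components by coordinate cubes and lift to $H$ by (a). For $q=0$, a cube is a point of unit volume.

### Kernel features

Put $m=A\ell$. The kernel in (1) is $\langle\varphi(x),\varphi(y)\rangle$, where

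$$\varphi(x)=e^{-m\,x\cdot x}\bigoplus_{j\ge0}\sqrt{(2m)^j/j!}\;x^{\otimes j}.$$

With the bilinear dot product, $\varphi$ extends holomorphically to the complexification of $H$. Direct calculation gives, for real $x$ and $y$,

$$\|\varphi(x+\mathrm iy)\|=e^{2m\|y\|^2},\qquad \|\varphi(x)-\varphi(y)\|\le\sqrt{2m}\,\|x-y\|.$$

We take $\ell\ge30$ and so large that $\sqrt{2m}\le e^{\ell}$. An error of $e^{-2\ell}$ in a record then changes its feature by at most $e^{-\ell}$.

Let $f=\langle w,\varphi(\cdot)\rangle$ range over the reproducing kernel Hilbert space of $k$. The Woodbury identity gives

$$v(x)=\max\Big\{f(x)^2:\ \|f\|^2+e^{\ell}\sum_i f(x_i)^2\le1\Big\}. \tag{5}$$

Hence $v$ decreases as records are added, and $|\sqrt{v(x)}-\sqrt{v(y)}|\le\|\varphi(x)-\varphi(y)\|$.

**Lemma 7.** *Each patch $\pi$ has a constant $c_\pi>0$ with the following property. On any cube $T\subset[0,1]^q$ of side at most $c_\pi A^{-1/2}$, the map $\varphi\circ\pi$ is within $2e^{-\ell}$ of a feature-valued polynomial of degree less than $2\ell$.*

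We call such cubes *admissible*. The notion does not depend on $\ell$.

*Proof.* On a complex neighborhood of the unit cube, $\|\operatorname{Im}\pi(\zeta)\|\le\Lambda|\operatorname{Im}\zeta|_\infty$ for some $\Lambda$. Take $c_\pi$ small, and consider the polydisc of radius $ec_\pi A^{-1/2}$ about the center of $T$. There $\|\varphi\circ\pi\|\le\exp(2e^2c_\pi^2\Lambda^2\ell)\le e^{\ell}$. By Cauchy's estimate on complex lines, the homogeneous Taylor term of degree $j$ is at most $e^{\ell-j}$ on $T$. Summing over $j\ge2\ell$ proves the claim. ∎

### Library size and recognition

We prove Theorem 1, first for a single round whose candidates lie within $e^{-2\ell}$ of $Z$.

*Size.* We use the determinant argument known from Gaussian process bandits [23]. Cover $Z$ by finitely many patches and divide each into $O(A^{d/2})$ admissible cubes. By Lemma 7, the features of all candidates lie within $3e^{-\ell}$ of a subspace of dimension at most

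$$r=\lceil C_0A^{d/2}\ell^d\rceil.$$

Suppose $n$ records have been stored. Successive Schur complements express $\det(I+e^\ell K)$ as the product of the numbers $1+e^\ell v(x_i)$, each evaluated just before $x_i$ is stored. Each factor exceeds $e^{\ell/2}$.

Projecting the features on the subspace and its complement splits $K$ into two positive semidefinite matrices. The first has rank at most $r$ and trace at most $n$. The second has trace at most $9ne^{-2\ell}$. Concavity of $\log\det$ gives

$$n\ell/2\le r\log(1+ne^\ell/r)+9ne^{-\ell}\le r\ell+2n.$$

Thus $n\le4r$. For large $\ell$, also $n\le e^\ell$.

*Accuracy.* Let $x_0\in S$. If every stored record were at distance at least $A^{-1/2}$ from $x_0$, then $f=k(x_0,\cdot)$ in (5) would give $v(x_0)\ge(1+ne^{-\ell})^{-1}\ge1/2$. This contradicts (2). So $x_0$ is within $\rho$ of $Z$ once $A\ge4/\rho^2$ and $\ell$ is large.

Take $h$ from Lemma 6, and set $b=\max\{1,\sqrt{\dim H_0}/\rho\}$. Parseval's identity on the polydisc of radius $1/b$ gives an expansion

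$$h(x_0+y)=\sum_{j\ge0}\langle T_j,y^{\otimes j}\rangle,\qquad \|T_j\|\le C_1b^j,\qquad \|y\|<1/b.$$

Here each monomial is represented by one ordered tensor of orthonormal basis vectors, and $C_1$ is independent of $x_0$. Require $A\ge2e^2b^2$, and define on all of $H$

$$f(x_0+y)=e^{-m\|y\|^2}\sum_{j\le\ell}\langle T_j,y^{\otimes j}\rangle.$$

This is a localized, truncated equation for $Z$, analogous to the needle polynomials in [17]. We have $f(x_0)=h(x_0)$. Since $k$ is translation invariant and $j!\le\ell^j$ for $j\le\ell$,

$$\|f\|^2\le\sum_{j\le\ell}\frac{j!}{(2A\ell)^j}\,C_1^2b^{2j}\le2C_1^2.$$

Now let $x_0+y\in Z$, and put $\sigma=eb\|y\|$.

- If $\sigma\le1$, then $h(x_0+y)=0$, so $|f(x_0+y)|\le C_1\sum_{j>\ell}e^{-j}\le C_1e^{-\ell}$.
- If $\sigma>1$, then $|f(x_0+y)|\le2C_1\sigma^\ell e^{-2\ell\sigma^2}\le2C_1e^{-\ell}$.

Allowing for the errors in the stored records gives $|f(x_i)|\le4C_1e^{-\ell}$. Therefore $\|f\|^2+e^\ell\sum_if(x_i)^2\le18C_1^2$, and (5) yields

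$$h(x_0)^2\le18C_1^2\,v(x_0)\le18C_1^2e^{-\ell/4}.$$

Lemma 6 now gives $\operatorname{dist}(x_0,Z)\le Ce^{-\alpha\ell/8}$.

*Later rounds.* Since $\gamma\le\alpha/32$, we have $Ce^{-\alpha\ell_j/8}\le e^{-2\ell_{j+1}}$ for large $\ell_j$. So the points of $S_j$ are valid candidates for round $j+1$, and both bounds follow by induction. The size bound shows that the round terminates. At termination,

$$v\le e^{-\ell_{j+1}/2}\quad\text{on }S_j, \tag{6}$$

and hence $S_j\subset S_{j+1}$. ∎

### Continuation along a branch

We use the Brudnyi–Ganzburg inequality [24]. Let $E$ be a measurable subset of a convex body $T\subset\mathbb R^q$ with $|E|\ge(1-s)|T|$. Then every real polynomial $P$ of degree at most $n$ satisfies

$$\sup_T|P|\le \mathcal T_n\Big(\frac{1+s^{1/q}}{1-s^{1/q}}\Big)\sup_E|P|\le\Big(\frac{1+s^{1/(2q)}}{1-s^{1/(2q)}}\Big)^{n}\sup_E|P|,$$

where $\mathcal T_n$ is the Chebyshev polynomial. Fix $s>0$ so small that the last ratio is at most $e^{1/32}$ for all $1\le q\le d$.

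**Lemma 8.** *If $\sqrt{v\circ\pi}\le2e^{-\ell/4}$ on a fraction at least $1-s$ of an admissible cube $T$, then $\pi(T)\subset S$.*

*Proof.* Let $f$ satisfy the constraint in (5), so that $\|f\|\le1$ and $|f|\le\sqrt v$. By Lemma 7, $f\circ\pi$ is within $2e^{-\ell}$ of a polynomial of degree less than $2\ell$. This polynomial is at most $4e^{-\ell/4}$ in modulus on the given subset, and hence at most $4e^{-3\ell/16}$ on $T$. So $|f\circ\pi|\le6e^{-3\ell/16}\le e^{-\ell/8}$ on $T$, because $\ell\ge30$. Maximizing over $f$ gives $v\circ\pi\le e^{-\ell/4}$. ∎

We now prove Theorem 2 in three steps.

*Step 1: round 1 captures most of the probability.* Let $v_i$ be the function (1) after $i$ snapshots have been processed, and put

$$\Omega_i=\{x\in Z:\ \sqrt{v_i(x)}>2e^{-\ell_1/4}\}.$$

These sets decrease. Let $I_i$ indicate that the $i$th exact draw lies in $\Omega_{i-1}$. In that case the snapshot is stored despite its error, so $\sum_iI_i\le4r$.

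Conditionally on the past, $\mathbb E\,e^{-I_i}\le e^{-\nu(\Omega_{i-1})/2}$. Hence

$$\mathbb E\exp\sum_{i\le N}\big(\nu(\Omega_{i-1})/2-I_i\big)\le1.$$

For any $\eta>0$ and $N\ge16r/\eta$, Markov's inequality gives

$$\mathbb P\{\nu(\Omega_N)>\eta\}\le e^{4r-\eta N/2}\le e^{-\eta N/4}. \tag{7}$$

*Step 2: round 1 captures a cube on each visited branch.* On a visited branch there is a set $E\subset\Gamma^\circ$ of positive volume on which volume is absolutely continuous with respect to $\nu$. By the Lebesgue density theorem, some chart $\pi$ has an admissible cube $T$ with $|T\setminus\pi^{-1}(E)|\le s|T|/2$.

By absolute continuity, there is $\eta>0$ such that $\nu(\Omega)\le\eta$ implies $|T\cap\pi^{-1}(E\cap\Omega)|\le s|T|/2$. Choose one $\eta$ for all visited branches. It does not depend on $\ell_1$, so (7) determines $B$ and $c$. When $\nu(\Omega_N)\le\eta$, Lemma 8 gives $\pi(T)\subset S_1$.

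If $\nu$ has an almost everywhere positive density on every branch, take $E=\Gamma^\circ$. The same argument then applies to all the finitely many admissible cubes in a covering of $Z$, and gives $Z\subset S_1$.

*Step 3: later rounds capture the rest of the branch.* Suppose $S_j$ contains the image of an admissible cube of a patch. Translate this cube inside $[0,1]^q$, along a coordinate axis, by at most $s$ times its side. The two cubes overlap in a fraction at least $1-s$. By (6) and Lemma 8, $S_{j+1}$ contains the image of the new cube.

Finitely many such moves cover $[0,1]^q$, and the sets $S_j$ increase. So once the image of any cube of a patch is captured, the whole patch is captured after a number of rounds that does not depend on the resolutions.

Each of the finitely many patches covering $\Gamma$ maps some cube into the interior of a chart of $\Gamma^\circ$. Since $\Gamma^\circ$ is connected, a finite chain of charts with overlapping interiors joins that chart to the one in Step 2. Capturing one member of the chain captures a cube of the next, and finally a cube of the covering patch. Adding up the rounds over all chains and visited branches gives $J_0$. ∎

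### Lower bound

We prove Theorem 3 by the Gaussian conditioning argument of information-based complexity [25]. Let $P_\kappa$, for $\kappa\in\mathbb N_0^p$, be the orthonormal tensor Legendre polynomials on $[0,1]^p$. Set

$$g=\sum_\kappa2^{-|\kappa|}\xi_\kappa P_\kappa,$$

with independent standard normal coefficients $\xi_\kappa$. Almost surely, the series converges uniformly on a product of Bernstein ellipses of parameter $3/2$. Thus $g$ is analytic near the cube. The equilibria of (4) are $g(\mu)\pm\sqrt{\mu_1}$, so a query reveals exactly $g(\mu)$.

Suppose $g$ and $g'$ have Lipschitz constants at most $N$, and that $Z_g$ and $Z_{g'}$ are both within Hausdorff distance $\varepsilon\le1$ of one set. Comparing their upper sheets gives

$$\|g-g'\|_\infty\le2(N+1)\varepsilon+\sqrt{2\varepsilon}\le6N\sqrt\varepsilon. \tag{8}$$

Let $M=\lceil N^{1/p}\rceil$. Condition on the method's random seed and on all coefficients except those with $\max_i\kappa_i\le M$. More than $N$ coefficients remain. Each query reveals one linear functional of them, chosen as a function of the earlier answers. By induction, their conditional law after $N$ queries is standard Gaussian on an affine subspace of positive dimension.

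Choose a unit direction in this subspace and condition on the orthogonal coordinates. The output is now fixed, while $g=g_0+\xi w$ with $\xi$ standard normal and $\|w\|_\infty\ge\|w\|_{L^2}\ge2^{-pM}$.

Take $\varepsilon_N=N^{-6}4^{-pM}$. By (8), the values of $\xi$ for which $\operatorname{Lip}(g)\le N$ and the error is at most $\varepsilon_N$ lie in an interval of length $6N^{-2}$. This event therefore has probability at most $6N^{-2}$. By the Borel–Cantelli lemma, it occurs only finitely often. Finally, $\operatorname{Lip}(g)$ is almost surely finite and $\varepsilon_N\ge\exp(-C_pN^{1/p})$. Fubini's theorem completes the proof. ∎

### Forecasts and slices

*Proof of Theorem 4.* The inclusion $W(x)\subset\widehat W$ follows from $Z\subset S_J$. For the bound, choose $H_0$ in Lemma 6 so that $L=LQ$. For $z\in Z'$ and $s>0$, define

$$\Delta(z,s)=\sup\big\{\operatorname{dist}\big(z',\,Z'\cap L^{-1}(Lz)\big):\ z'\in Z',\ |Lz'-Lz|\le s\big\}.$$

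This function is bounded, subanalytic and nondecreasing in $s$. By compactness, it tends to $0$ as $s\to0$ for each fixed $z$. Put

$$\bar\Delta(z)=\limsup_{z'\to z,\ s\to0}\Delta(z',s).$$

Fix $\theta>0$. The subanalytic sets $\{\Delta(\cdot,1/n)\le\theta\}$, $n\ge1$, cover $Z'$. In any open piece of a regular component, one of them has positive volume and hence interior points. At those points $\bar\Delta\le\theta$. Thus $\{\bar\Delta>\theta\}$ is nowhere dense.

By Baire's theorem, $\{\bar\Delta>0\}$ has empty interior in $Z'$. Since it is subanalytic, its closure $\Sigma'$ has zero volume in the projection of every branch. Let $\Sigma$ be the preimage of $\Sigma'$ in $Z$.

Consider the subanalytic function

$$\Phi(s)=\sup_{z\in Z'}\Delta(z,s)\min\{1,\operatorname{dist}(z,\Sigma')\}.$$

It tends to $0$ as $s\to0$. Otherwise, a convergent sequence of near-maximizers would have a limit outside $\Sigma'$ at which $\bar\Delta>0$. Hence $\Phi(s)\le Cs^\beta$ for some $\beta\in(0,1]$.

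Any $x'\in\widehat W$ is within $\varepsilon$ of some $x''\in Z$, and $|Lx''-Lx|\le2\delta+\|L\|\varepsilon$. Since $Q$ is bi-Lipschitz on $Z$,

$$\operatorname{dist}(x',W(x))\le\varepsilon+C\,\Delta(Qx,\ 2\delta+\|L\|\varepsilon).$$

The bound on $\Phi$ finishes the proof. ∎

*Proof of Corollary 5.* If $Z\cap D'$ is empty, the compact set $Z$ has positive distance from $D'$, which gives the first claim. Otherwise, include the normals of $D'$ in $H_0$, and let $V$ be the sum of the violations of the inequalities defining $D'$. The Łojasiewicz inequality on $Z'$ and Lemma 6(a) give

$$\operatorname{dist}(x'',Z\cap D')\le C\,V(x'')^\beta\qquad\text{for }x''\in Z.$$

Each point of $S_J\cap D'$ is within $\varepsilon$ of some $x''\in Z$, and then $V(x'')\le C\varepsilon$. Together with $Z\cap D'\subset S_J\cap D'$, this proves the Hausdorff bound. The load is a continuous linear functional of the record, so the bound on $\hat t$ follows. ∎
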